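\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\RN}{\R^N}
\newcommand{\e}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}
\title{\bf Maximizers at the threshold for Moser--Trudinger inequalities under inhomogeneous constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $D_{N,\alpha}(a,b)$ be the Moser--Trudinger supremum on $\RN$ with exponent $\alpha$ under the constraint $\|\nabla u\|_N^a+\|u\|_N^b=1$. For $a\le N'=\frac N{N-1}$, Ikoma, Ishiwata and Wadade found a positive threshold $\alpha_*$ separating non-existence from existence of maximizers, and proved $\alpha_*\le N^2/(bB_{GN})$ for $a=N'$ and large $b$, where $B_{GN}$ is a Gagliardo--Nirenberg constant. We study the threshold itself. In every dimension we find $b_*>N$ such that a maximizer exists at a finite threshold if $a<N'$ or $b<b_*$, and does not exist there if $a=N'$ and $b>b_*$. The above bound is an equality exactly when $b\ge b_*$. In particular, for the $H^1(\R^2)$ norm the threshold is strictly less than $2/B_{GN}$ and admits a maximizer. In all large dimensions we give a formula for $b_*$ and also settle the case $b=b_*$.

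\bigskip\noindent
{\it Key words\,:} Moser--Trudinger inequality, threshold, vanishing, Gagliardo--Nirenberg inequality
\end{abstract}

\section{Introduction and main results}

Let $N\ge2$, $N':=\frac N{N-1}$ and $\alpha_N:=N\omega_{N-1}^{1/(N-1)}$, where $\omega_{N-1}$ is the area of the unit sphere in $\RN$. Sharpening the embedding of Trudinger \cite{T}, Moser \cite{M} proved that on a bounded domain $\Omega$ the integral of $\exp(\alpha|u|^{N'})$ is bounded on $\{u\in W^{1,N}_0(\Omega):\|\nabla u\|_N=1\}$ exactly when $\alpha\le\alpha_N$. On $\RN$ the exponential is replaced by $\Phi_N(t):=\sum_{j\ge N-1}t^j/j!$, and two versions of the inequality will concern us. The first involves
\[
C_{N,\alpha}:=\sup_{u\in W^{1,N}(\RN),\ \|\nabla u\|_N=1}\frac1{\|u\|_N^N}\int_{\RN}\Phi_N(\alpha|u|^{N'})\,dx .
\]
For $0<\alpha<\alpha_N$ this supremum is finite \cite{AT} and attained \cite{INW}. By \cite{CST,LLZ},
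\begin{equation}\label{blow}
C_{N,\alpha}\asymp(\alpha_N-\alpha)^{-1}\qquad\text{as }\alpha\nearrow\alpha_N .
\end{equation}
The second involves, for $a,b>0$,
\[
D_{N,\alpha}(a,b):=\sup_{u\in W^{1,N}(\RN),\ \|\nabla u\|_N^a+\|u\|_N^b=1}\int_{\RN}\Phi_N(\alpha|u|^{N'})\,dx .
\]
By \cite{R,LR,LLZ}, this is finite if and only if $\alpha<\alpha_N$, or $\alpha=\alpha_N$ and $b\le N$. We call such $\alpha>0$ \emph{admissible}.

The existence of a maximizer for $D_{N,\alpha}(a,b)$ depends on all the parameters. The supremum $D_{N,\alpha_N}(N,N)$ is attained for every $N\ge2$ \cite{R,LR,I}. Put
\[
B_{GN}:=\sup_{u\in W^{1,N}(\RN)\setminus\{0\}}\frac{\|u\|_{NN'}^{NN'}}{\|u\|_N^N\|\nabla u\|_N^{N'}} .
\]
Ishiwata \cite{I} showed that $D_{2,\alpha}(2,2)$ is attained for $2/B_{GN}<\alpha\le4\pi$, but not for small $\alpha$, where maximizing sequences vanish. General $a$ and $b$ were considered in \cite{DST,LLZ2}, and thresholds in $a$ for $\alpha=\alpha_N$, $b=N$ in \cite{Ng2}; see \cite{GL1} for singular weights.

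Our starting point is the work of Ikoma, Ishiwata and Wadade \cite{IIW} on
\[
\alpha_*=\alpha_*(a,b,N):=\inf\{\alpha\in(0,\alpha_N]: D_{N,\alpha}(a,b)\text{ is attained}\},\qquad\inf\emptyset:=\infty .
\]
They proved that $D_{N,\alpha}(a,b)$ is attained for $\alpha_*<\alpha<\alpha_N$, and also for $\alpha=\alpha_N>\alpha_*$ if $b<N$. They showed that $\alpha_*=0$ for $a>N'$, that $\alpha_*>0$ for $a\le N'$, and that
\begin{equation}\label{IIWbound}
\alpha_*(N',b,N)\le\frac{N^2}{bB_{GN}}\qquad\text{for }b>\frac{N^2}{\alpha_NB_{GN}} .
\end{equation}
Their results leave open whether there is a maximizer at $\alpha=\alpha_*$ and whether \eqref{IIWbound} is an equality. Questions of this type were answered in \cite{Ng1} for functionals made of two powers, and by Guo and Liu \cite{GL2} for $L^p$-perturbations of the critical functional on $\R^2$.

We show that for $D_{N,\alpha}(a,b)$ both answers change at one value of $b$. Let $Q$ be a non-negative, radially non-increasing maximizer for $B_{GN}$ with $\|Q\|_N=\|\nabla Q\|_N=1$, and set
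\[
b_Q:=\frac{2N^2}{(N+1)B_{GN}^2}\int_{\RN}Q^{(N+1)N'}dx-N .
\]

\begin{thm}\label{main1}
For every $N\ge2$ there is a number $b_*=b_*(N)$ satisfying
\begin{equation}\label{window}
N<b_Q\le b_*\le 2N'N^{N'}-N
\end{equation}
such that the following hold for $0<a\le N'$, $b>0$ and admissible $\alpha$.

\smallskip\noindent
\emph{(i)} If $a<N'$ or $b<b_*$, then $D_{N,\alpha}(a,b)$ is attained if and only if $\alpha\ge\alpha_*$.

\smallskip\noindent
\emph{(ii)} If $a=N'$ and $b>b_*$, then $D_{N,\alpha}(a,b)$ is attained if and only if $\alpha>\alpha_*$.

\smallskip\noindent
\emph{(iii)} The inequality \eqref{IIWbound} is strict for $b<b_*$ and is an equality for $b\ge b_*$.

\smallskip\noindent
\emph{(iv)} There is $\underline b=\underline b(a,N)\in(0,N]$ such that $\alpha_*<\alpha_N$ if and only if $b>\underline b$, and $\alpha_*=\infty$ for $b<\underline b$.
\end{thm}

In high dimensions the lower bound $b_Q$ is exact, and we can treat the one remaining case.

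\begin{thm}\label{main2}
There is $N_0$ such that, for $N\ge N_0$, we have $b_*=b_Q$ and Theorem \ref{main1} \emph{(ii)} holds for $b=b_*$ as well. Moreover $b_*=N+o(1/N)$ as $N\to\infty$.
\end{thm}

\begin{rem}\rm
(i) Since $b_*>N$, the set of exponents for which a maximizer exists is exactly $[\alpha_*,\alpha_N]$ whenever $a\le N'$ and $b\le N$ (it is empty if $\alpha_*=\infty$). For the problem of \cite{I}, that is, $N=a=b=2$, this set is $[\alpha_*,4\pi]$ with $\alpha_*<2/B_{GN}$.

\smallskip\noindent
(ii) By \eqref{bstar} below, $b_*$ is the least $b$ such that
\[
\int_{\RN}\Phi_N(|u|^{N'})\,dx\le\frac{\|u\|_N^N}{(N-1)!}\Big(1-\frac{bB_{GN}}{N^2}\|\nabla u\|_N^{N'}\Big)^{-N/b}
\]
for all $u$ for which the bracket is positive.

\smallskip\noindent
(iii) We do not compute $N_0$. For $N<N_0$ we have not proved $b_*=b_Q$, and attainment at the single point $(a,b,\alpha)=(N',b_*,\alpha_*)$ remains undecided.
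\end{rem}

We close this section with some words on the proofs. The reduction of $D_{N,\alpha}(a,b)$ to a one-variable problem for $C_{N,\alpha}$ comes from \cite{CST,LLZ,LLZ2}. It disposes of the case $a<N'$ quickly, so the difficulty lies on the line $a=N'$. There the first-order terms cancel at $\alpha=N^2/(bB_{GN})$, and one has to examine the next Taylor term at $Q$, as is done with a sixth moment in \cite{GL2}. The inequality we need is $b_Q>N$, which by Theorem \ref{main2} has very little margin. We deduce it from a concavity property of the equation for $Q$ and a classical sign-change argument. For Theorem \ref{main2} we show that a maximizer at the threshold would have the same Gaussian limit as $Q$ when $N\to\infty$. We then interpolate the two energy densities linearly and reach a contradiction by convexity.

\section{Proof of Theorem \ref{main1}}

From now on $n:=N-1$ and $g:=B_{GN}/N$. The appendix of \cite{IIW} gives
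\begin{equation}\label{glow}
g\alpha_N>1,\qquad (g\alpha_N)^{-n}\le n!\,N^{N^2-2N}n^{-Nn};
\end{equation}
the second bound comes from the test function $e^{-|x|}$. Let $\mathcal S:=\{u:\|u\|_N=\|\nabla u\|_N=1\}$, and for $0<\beta<\alpha_N$ put
\[
G(\beta):=\frac{n!}{\beta^n}C_{N,\beta}=\max_{u\in\mathcal S}\sum_{j\ge0}c_j(u)\beta^j,\qquad
c_j(u):=\frac{n!}{(n+j)!}\int_{\RN}|u|^{(n+j)N'}dx .
\]
By rearrangement there is a non-negative, radially non-increasing maximizer. On $\mathcal S$ we have $c_0=1$ and $c_1\le g=c_1(Q)$. The function $G$ is increasing and convex, hence continuous, and $G(\beta)=1+g\beta+O(\beta^2)$ as $\beta\to0$. For $\theta>0$ and $\lambda>1$ let
\[
L_\theta(\lambda):=\frac{1-\lambda^{-\theta}}\theta=\int_1^\lambda x^{-1-\theta}dx,
\]
which is strictly decreasing in $\theta$. We define
\begin{equation}\label{bstar}
b_*:=\sup\{b>0: g\beta<L_{b/N}(G(\beta))\text{ for some }\beta\in(0,\alpha_N)\}.
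\end{equation}
Most of the work in this section goes into the next statement.

\begin{prop}\label{key}
The number $b_*$ satisfies \eqref{window}.
\end{prop}

We treat $Q$ and the maximizers for $G$ together. On $(0,\infty)$ let
\[
\gamma_j(Y):=\frac{Y^{j-1}e^{-Y}}{(j-1)!},\qquad E_\lambda(Y):=\frac{e^{-Y/\lambda}}\lambda,\qquad p_\lambda:=\gamma_n*E_\lambda\quad(\lambda\ge1).
\]
Then $\lambda p_\lambda'=\gamma_n-p_\lambda$ and $p_1=\gamma_N$. For $\lambda>1$ we have $p_\lambda=\lambda^{-1}t^{-n}e^{-Y}\Phi_N(tY)$ with $t:=1-1/\lambda$. Hence $f:=-e^Yp_\lambda'$ is the derivative of
\[
W(Y):=\frac{Y^N}{N!}-\frac{Y^n}{n!}\quad(\lambda=1),\qquad
W(Y):=\frac{t^{-n}\Phi_N(tY)-\lambda Y^n/n!}{\lambda(\lambda-1)}\quad(\lambda>1).
\]
The function $f/Y^{n-1}$ is strictly increasing and has one zero $Y_0>0$.

We call $(u,\lambda,\kappa)$ an \emph{extremal triple} if it is $(Q,1,1/g)$, or if $u\in\mathcal S$ is a non-negative, radially non-increasing maximizer for some $G(\beta)$, $\lambda=G(\beta)$ and $\kappa=\beta/(1-1/\lambda)$. To such a triple we attach
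\[
m(Y):=|\{\kappa u^{N'}>Y\}|,\qquad T:=\kappa u(0)^{N'},\qquad q:=-m'/m,\qquad\rho:=q^{-n},
\]
with $\rho:=0$ on $[T,\infty)$.

\begin{lem}\label{level}
For an extremal triple, $Y_0<T<\infty$ and $q$ is smooth and positive on $(0,T)$. Moreover:

\smallskip\noindent
\emph{(i)} $\int_0^Tfm\,dY=0$, and $q^{-N}=cYF$ for a constant $c>0$, where $F(Y):=\int_Y^Tfm$.

\smallskip\noindent
\emph{(ii)} $m\sim C(T-Y)^n$ as $Y\to T$ for some $C>0$, and $Y^nm\to0$ as $Y\to0$.

\smallskip\noindent
\emph{(iii)} $Yq$ is increasing.

\smallskip\noindent
\emph{(iv)} $\cE:=\int_0^T\rho\,\frac{dY}Y=(N')^N(\kappa/\alpha_N)^n\|\nabla u\|_N^N$.
\end{lem}

\begin{proof}
We have $\int W(\kappa|v|^{N'})\,dx\le0$ whenever $\|\nabla v\|_N=1$, with equality for $v=u$. So $-\mu\Delta_Nu=f(Y)u^{1/n}$ for some $\mu\in\R$, where $Y=Y(r)=\kappa u(r)^{N'}$. Testing with $u$ gives $\kappa\mu=\int(Yf-nW)\,dx>0$. The right side of the equation is locally in every $L^p$ with $p<\infty$. Hence $u$ is bounded and $C^1$, and
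\[
\mu r^n|u'(r)|^n=\int_0^r\tau^nf(Y(\tau))u(\tau)^{1/n}d\tau .
\]
Since $W<0$ on $(0,Y_0]$ and $\int W(Y)\,dx=0$, we have $T>Y_0$. The integral in the last display is positive while $Y(r)\ge Y_0$, and it is non-negative and strictly decreasing while $0<Y(r)<Y_0$. Thus $u$ is smooth with $u'<0$ wherever $r>0$ and $u>0$. Also $|u'|\sim Cr^{1/n}$ as $r\to0$. Together with $u\in L^N$, this gives (ii).

Since $m$ is a multiple of $r^N$, we have $q=N/(r|Y'|)$ with $|Y'|=\kappa N'u^{1/n}|u'|$. So $q^{-N}$ is a multiple of $Y(r|u'|)^N$. By the equation, $\frac d{dr}(r|u'|)^N$ is a positive multiple of $fm|Y'|$. As $\int fm\,dY=\int W(Y)\,dx=0$, (i) follows. Changing variables in $\|\nabla u\|_N^N=\omega_{N-1}\int(r|u'|)^ndu$ gives (iv); this step does not use the equation.

Finally, $(Yq)^{-N}=cF/Y^n$, which decreases on $(Y_0,T)$. For $Y<Y_0$, the number $nF/Y^n$ is the mean over $(0,Y)$ of the decreasing function $-f(x)m(x)/x^{n-1}$ with respect to $x^{n-1}dx$. So it decreases there too.
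\end{proof}

The next two lemmas concern the triple $(Q,1,1/g)$. Put
\[
P:=Y^nm/n!,\qquad z:=F/P .
\]
Multiplying $m$ by a constant changes neither $q$ nor $z$, so we assume $\int_0^TP=1$. From $F'=-(1-n/Y)P$, $P'=(n/Y-q)P$ and Lemma \ref{level} (i) we get
\begin{equation}\label{system}
z'=zq-1-\frac{n(z-1)}Y,\qquad \frac{Nq'}q=\frac{Y-n-z}{Yz}.
\end{equation}
By Lemma \ref{level} (ii),
\begin{equation}\label{ztop}
z\sim\Big(1-\frac nT\Big)\frac{T-Y}N\qquad\text{as }Y\to T.
\end{equation}

\begin{lem}\label{concave}
The function $z$ is concave and not affine on $(0,T)$, and $z'\ge-1/N$.
\end{lem}

\begin{proof}
Set $\sigma:=Yq$, $A:=zq$, $k:=z'$, $K:=Nk+1$ and $w:=Yz''$. By \eqref{system} and Lemma \ref{level} (iii),
\begin{equation}\label{Ak}
Nz\frac{\sigma'}\sigma=1+\frac{n(z-1)}Y=A-k\ge0 .
\end{equation}
In particular $z\ge1-Y/n$.

We first show that $z$ is not convex on any interval $(0,Y_1)$. If $\sigma(0+)>0$, then $m\to\infty$ as $Y\to0$. Since $\sigma^{-N}$ is a multiple of $zm$, this is impossible. Thus $\sigma(0+)=0$. For $x<Y$ we have $m(x)\le m(Y)(x/Y)^{-\sigma(Y)}$, and $F(Y)\le n\int_0^YP(x)\,dx/x$. Hence $z\le n/(n-\sigma)$ near $0$, and $z(0+)=1$. If $z$ were convex near $0$, we would have $z-1=O(Y)$. Then $\sigma'/\sigma$ would be bounded near $0$ by \eqref{Ak}, contrary to $\sigma(0+)=0$.

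Differentiating the two expressions $YA=Yk+Y+n(z-1)=\sigma z$ gives
\[
YA'=w+K-A,\qquad N(w+K)=\sigma(A+nk).
\]
Apply $Y\frac d{dY}$ to the second identity, using $Yk'=w$ and $Y\sigma'/\sigma=\sigma(A-k)/(NA)$:
\[
NYw'+N^2w=\frac\sigma A(A-k)(w+K)+\sigma(Nw+K-A).
\]
With $R:=K(2A-k)-A^2$ this becomes
\begin{equation}\label{weq}
(Y^Nmw)'=Y^Nm\,\frac{R+(A-k)w}{Nz}.
\end{equation}
On the other hand,
\begin{equation}\label{Req}
YR'=Nw(2A-k)-Kw+2(K-A)(w+K-A)=2(K-A)^2+(2nA+1)w .
\end{equation}
So $R$ increases wherever $w>0$.

Suppose that $w(Y_1)>0$. If $R(Y_1)\ge0$, then \eqref{Ak}--\eqref{Req} show that $Y^Nmw$ is non-decreasing to the right of $Y_1$ as long as $w>0$, hence up to $T$. Therefore $z''\ge C(T-Y)^{-n}$ with $C>0$, and $z'\to+\infty$ at $T$. This contradicts \eqref{ztop}. If $R(Y_1)<0$, let $(Y_2,Y_1]$ be the largest such interval on which $w>0$. There $R\le R(Y_1)<0$. If $Y_2>0$, then $w(Y_2)=0$ and \eqref{weq} gives $w'(Y_2)<0$, which is absurd. So $z$ is convex on $(0,Y_1)$, which was excluded above. Hence $w\le0$. The bound on $z'$ follows from concavity and \eqref{ztop}.
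\end{proof}

\begin{lem}\label{variance}
Let $V:=\int_0^T(Y-n)P$. Then $b_Q=N+2(V-1)$,
\begin{equation}\label{ids}
\int_0^T(q-1)P=0,\qquad\int_0^TY(q-1)P=\int_0^Tz(q-1)P=1-V,
\end{equation}
and $V>1$.
\end{lem}

\begin{proof}
By definition $c_2(Q)=\frac12(1+b_Q/N)g^2$. The layer-cake formula gives $\kappa c_2(Q)/c_1(Q)=\frac1N\int YP=(n+V)/N$, and the first assertion follows.

Integration by parts and $\int fm=0$ give $\int qP=n\int P/Y=1$, $\int YqP=N$ and $\int zP=-\int YF'=V$. The function $YqF$ is a multiple of $(YF)^{n/N}$. It vanishes at $0$ and $T$, and its derivative is $\frac nNq(F+YF')$. Hence $\int zqP=\int qF=\int(Y-n)qP=1$. This proves \eqref{ids}.

By Lemma \ref{concave}, the function $Y-n-z$ is convex. It is negative near $0$ and positive near $T$, so it has exactly one zero $Y_*$. By \eqref{system}, $q$ decreases strictly on $(0,Y_*)$ and increases strictly on $(Y_*,T)$. Also $q\to\infty$ at both ends, and $\int(q-1)P=0$. So there are $Y_1<Y_*<Y_2$ with $q<1$ on $(Y_1,Y_2)$ and $q>1$ outside $[Y_1,Y_2]$.

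Let $\ell$ be the affine function equal to $z$ at $Y_1$ and $Y_2$. Since $z(Y_1)>Y_1-n$ and $z(Y_2)<Y_2-n$, its slope satisfies $\ell'<1$. By Lemma \ref{concave}, $(z-\ell)(q-1)$ is non-positive and not identically zero. Thus \eqref{ids} yields
\[
0>\int_0^T(z-\ell)(q-1)P=(1-\ell')(1-V). \qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{key}]
Lemma \ref{variance} gives $b_Q>N$. Let $\theta=b/N$. The inequality in \eqref{bstar} means that $\theta g\beta<1$ and
\begin{equation}\label{binom}
G(\beta)>(1-\theta g\beta)^{-1/\theta}=\sum_{j\ge0}(g\beta)^j\prod_{i=1}^{j-1}\frac{1+i\theta}{1+i}.
\end{equation}
Since $G(\beta)\ge1+g\beta+\frac12(1+b_Q/N)g^2\beta^2$, this holds for small $\beta$ if $b<b_Q$. So $b_*\ge b_Q$.

Now take an extremal triple for $G(\beta)$. As $\rho/Y^n$ decreases, $\cE\ge\rho(Y)/n$ for every $Y$. By Lemma \ref{level} (iv) and \eqref{glow}, $1/q\le\vartheta g\kappa$ with $\vartheta:=N'N^{1/n}$. For $j\ge n$ it follows that
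\[
\int Y^jm\le\vartheta g\kappa\int Y^jqm=\vartheta g\kappa\, j\int Y^{j-1}m .
\]
This says that $c_{i+1}(u)\le\vartheta g\,c_i(u)$ for all $i$, whence $c_j(u)\le g^j\vartheta^{j-1}$ for $j\ge1$. If $\theta\ge2\vartheta-1$, every factor of the products in \eqref{binom} is at least $\vartheta$, so \eqref{binom} fails. Hence $b_*\le N(2\vartheta-1)$.
\end{proof}

The following lemma rests on the scaling identity of \cite{CST,LLZ}, used for maximizers in \cite{LLZ2}. For the comparison of different values of $a$ in its proof, see also \cite{Ng2,GL1}.

\begin{lem}\label{scalar}
Let $0<a\le N'$ and let $\alpha$ be admissible. Then $D_{N,\alpha}(a,b)$ is attained if and only if
\[
\Lambda(\beta):=\beta\big(1-G(\beta)^{-b/N}\big)^{-N'/a}\le\alpha\quad\text{for some }\beta\in(0,\alpha_N).
\]
\end{lem}

\begin{proof}
The functions satisfying the constraint are $u=\tau v(\mu\,\cdot)$, where $v\in\mathcal S$ and $\tau\in(0,1)$ are arbitrary and $\mu$ is fixed by $\|u\|_N^b=1-\tau^a$. With $\beta=\alpha\tau^{N'}$,
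\[
\frac{n!}{\alpha^n}\int_{\RN}\Phi_N(\alpha|u|^{N'})\,dx=(1-\tau^a)^{N/b}\sum_{j\ge0}c_j(v)\beta^j .
\]
So $D_{N,\alpha}(a,b)$ is attained if and only if $h_a(\tau):=(1-\tau^a)^{N/b}G(\alpha\tau^{N'})$ has a maximum on $(0,1)$. This equivalence holds for all $a>0$.

If $\alpha<\alpha_N$ or $b<N$, then $h_a(1-)=0$; for $\alpha=\alpha_N$ this uses \eqref{blow}. If $\alpha=\alpha_N$ and $b=N$, then $h_N$ has a maximum at some $\tau_0$, because $D_{N,\alpha_N}(N,N)$ is attained. Since $a\le N$, we have $1-\tau^a\ge\frac aN(1-\tau^N)$, and so
\[
\limsup_{\tau\to1}h_a(\tau)=\frac aN\limsup_{\tau\to1}h_N(\tau)\le\frac aNh_N(\tau_0)\le h_a(\tau_0).
\]
In all cases, therefore, $h_a$ has a maximum if and only if $h_a(\tau)\ge h_a(0+)=1$ for some $\tau$. As $\Lambda(\beta)>\beta$, this is the stated condition.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main1}]
The function $\Lambda$ is continuous and tends to $\alpha_N$ as $\beta\to\alpha_N$. Moreover $\Lambda(0+)=\infty$ if $a<N'$, and $\Lambda(0+)=N/(bg)=N^2/(bB_{GN})$ if $a=N'$. By Lemma \ref{scalar}, $\alpha_*=\inf\Lambda$ as soon as one of these two numbers is less than $\alpha_N$. For $a=N'$ we have
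\begin{equation}\label{ratio}
\frac{\Lambda(\beta)}{\Lambda(0+)}=\frac{g\beta}{L_{b/N}(G(\beta))}.
\end{equation}
By \eqref{bstar}, this ratio is less than $1$ somewhere if $b<b_*$. It is at least $1$ everywhere if $b=b_*$, and greater than $1$ everywhere if $b>b_*$. For $b\ge b_*>N$ we have $\Lambda(0+)<\alpha_N$ by \eqref{glow}. This proves (ii) and (iii).

Assertion (i) holds by the definition of $\alpha_*$ if $\alpha_*\ge\alpha_N$. Otherwise $\alpha_*=\inf\Lambda$ is smaller than both boundary limits of $\Lambda$. It is then a minimum, and Lemma \ref{scalar} gives (i).

Finally, $\Lambda(\beta)-\alpha_N$ has the sign of $B(\beta)-b$, where
\[
B(\beta):=\frac{-N\log\big(1-(\beta/\alpha_N)^{a/N'}\big)}{\log G(\beta)} .
\]
This function is positive and continuous, $B(0+)\in(0,\infty]$, and $B(\alpha_N-)=N$ by \eqref{blow}. So (iv) holds with $\underline b:=\inf B$.
\end{proof}

\section{Proof of Theorem \ref{main2}}

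In this section $N\to\infty$ along a sequence, constants $C$ do not depend on $N$, and all statements are meant for large $N$. We write
\[
y:=\frac{Y-N}{\sqrt N},\qquad\phi(y):=\frac{e^{-y^2/2}}{\sqrt{2\pi}} .
\]
The properties of $p_\lambda$ that we need are collected in Appendix \ref{app}. We begin with the limit of extremal triples whose energy $\cE$ does not asymptotically exceed that of $Q$.

\begin{prop}\label{gauss}
Consider extremal triples with $\lambda\le N^{5/4}$ and $\limsup(g\kappa)^n\le1$. Then $\lambda=o(\sqrt N)$, $\rho\le1$ for $|y|\ge6$, and, locally uniformly in $y$,
\[
\rho\to e^{(1-y^2)/2},\qquad \frac F{e^Ym\,p_\lambda}\to1 .
\]
\end{prop}

\begin{proof}
By Lemma \ref{level} (iv), \eqref{glow} and Stirling's formula,
\begin{equation}\label{Ebound}
\limsup\sqrt N\,\cE\le\sqrt{2\pi e}<5 .
\end{equation}
The function $\rho Y^{-n/N}=(cF)^{n/N}$ increases on $(0,Y_0)$ and decreases on $(Y_0,T)$. Integrating between $Y$ and $Y_0$ gives $\rho(Y)|Y-Y_0|/\max\{Y,Y_0\}\le\cE$. In terms of $x:=\sqrt N(Y/Y_0-1)$, we therefore have $\rho\le1$ for $|x|\ge5$.

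Let $U(x):=-\log(p_\lambda(Y)/p_\lambda(Y_0))$. By Lemma \ref{A1}, $U(0)=U'(0)=0$ and $0\le U''\le(Y_0/Y)^2$. Along a subsequence, $U\to U_\infty$ in $C^1_{\rm loc}(\R)$ with $0\le U_\infty''\le1$.

Let $M$ be the multiple of $e^Ym$ whose maximum on $\{|x|\le5\}$ is $1$. Then $M_Y=(1-q)M$, and $\int M_Yp_\lambda\,dY=0$ by Lemma \ref{level} (i). Since $1-q\le\rho/n$ and $Y_0\le4N^{5/4}$,
\[
\int|M_Y|e^{-U}dY=2\int(M_Y)_+e^{-U}dY\le\frac2n\int_{|x|\le5}\rho\,dY\le\frac{4Y_0\cE}n\to0 .
\]
So $M\to1$ locally uniformly in $x$. Put $\omega:=Me^{-U}$. We have $\int(q-1)\omega\,dx=0$, with $q\ge1$ for $|x|\ge5$, and $-\log\rho\le n(q-1)$. Hence
\begin{equation}\label{logrho}
-\int_{-L}^L\omega\log\rho\,dx\le0\qquad\text{for each fixed }L\ge5 .
\end{equation}
Now $-\omega\log\rho\ge\omega(\frac12-\log\omega)-\rho/\sqrt e$. Letting $N\to\infty$ and then $L\to\infty$, we obtain from \eqref{Ebound}
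\[
\int_\R\big(\tfrac12+U_\infty\big)e^{-U_\infty}dx\le\sqrt{2\pi}.
\]
In particular $U_\infty\to\infty$ at both ends. From $0\le U_\infty''\le1$ we get $|U_\infty'|\le\sqrt{2U_\infty}$. So the integral is at least $2\int_0^\infty(\frac12+v)e^{-v}(2v)^{-1/2}dv=\sqrt{2\pi}$, with equality only for $U_\infty=x^2/2$. Thus $U\to x^2/2$ along the whole sequence.

By Lemma \ref{A1}, $U'\le Y_0/(\lambda\sqrt N)\le2\sqrt N/\lambda+2/\sqrt N$. As $U_\infty'$ is unbounded above, $\lambda=o(\sqrt N)$. Convexity gives $U\ge|x|-C$, so the mean of $x$ under $p_\lambda$ tends to $0$. Since the mean of $Y$ is $n+\lambda$, we get $Y_0=N+o(\sqrt N)$. Therefore $x-y\to0$ locally uniformly.

Let $F$ be normalized like $M$. As $M\le1$ for $x\ge5$,
\[
\frac F{p_\lambda(Y_0)}=\int_x^\infty MU'e^{-U}\to e^{-x^2/2}
\]
locally uniformly. This gives the second limit. It also gives $\rho=(cYF)^{n/N}=\mu_N(e^{-x^2/2}+o(1))$ with constants $\mu_N$. Finally \eqref{Ebound} implies $\limsup\mu_N\le\sqrt e$, and \eqref{logrho} with $L\to\infty$ implies $\liminf\mu_N\ge\sqrt e$.
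\end{proof}

\begin{prop}\label{small}
We have $b_Q=N+o(1/N)$.
\end{prop}

\begin{proof}
Apply Proposition \ref{gauss} to $Q$. Locally uniformly in $y$, we have $n(q-1)\to(y^2-1)/2$, $z\to1$ and $\sqrt NP=\nu_N(\phi+o(1))$ with constants $\nu_N$. These are bounded because $\int P=1$. Since $q\ge1$ for $|y|\ge6$, \eqref{ids} gives, for $L\ge6$,
\[
\limsup_{N\to\infty}\int_{|y|>L}n|q-1|P=\limsup_{N\to\infty}\int_{|y|\le L}n(1-q)P\le C\int_{|y|>L}y^2\phi\,dy .
\]
For $y\ge6$ the function $e^Ym$ is non-increasing, so $z\le1$ there. As $z'\ge-1/N$, we have $0<z\le3$ everywhere. Hence $n(1-V)=\int(z-1)\,n(q-1)P\to0$, and Lemma \ref{variance} finishes the proof.
\end{proof}

\begin{prop}\label{exact}
Let $\theta:=b_Q/N$. If $N$ is large, then $g\beta>L_\theta(G(\beta))$ for all $\beta\in(0,\alpha_N)$.
\end{prop}

\begin{proof}
Suppose that along a sequence $N\to\infty$ there are $\beta$ with $g\beta\le L_\theta(\lambda)$, where $\lambda=G(\beta)$. Let $(u,\lambda,\kappa)$ be corresponding extremal triples. Since $\theta>1$,
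\begin{equation}\label{gk}
g\kappa\le L_\theta(\lambda)/L_1(\lambda)<1,\qquad g\beta<1 .
\end{equation}
If $\lambda>N^{5/4}$ along a subsequence, choose $\beta_1<\beta$ with $G(\beta_1)=N^{5/4}$. Its triples satisfy $(g\kappa_1)^n\le(1-N^{-5/4})^{-n}\to1$, and Proposition \ref{gauss} gives the absurdity $N^{5/4}=o(\sqrt N)$. So Proposition \ref{gauss} applies to $u$, and
\[
\e:=\lambda-1>0,\qquad\eta:=\e/\sqrt N\to0 .
\]

\smallskip\noindent
{\bf Step 1: A path from $Q$ to $u$.}
Let $\rho_0,T_0$ belong to $Q$ and $\rho_1,T_1$ to $u$. For $0\le s\le1$ put
\[
\rho_s:=(1-s)\rho_0+s\rho_1,\quad q_s:=\rho_s^{-1/n},\quad
M_s(Y):=\exp\Big(-\int_N^Y(q_s-1)\Big),\quad\lambda_s:=1+s\e,
\]
with $M_s:=0$ where $\rho_s=0$. Integrals involving $q_s$ are taken over $\{\rho_s>0\}$. Since $q_i$ is not integrable at $T_i$ for $i=0,1$, the function $M_s(Y)$ is continuous in $Y$ and in $s$. Define
\[
I(s):=n\int_0^\infty M_s\,p_{\lambda_s}'\,dY .
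\]
Lemma \ref{level} (i) says that $I(0)=I(1)=0$.

In Steps 1 and 2 we drop the index $s$, use the variable $y$, and let primes denote $y$-derivatives. All estimates are uniform in $s$. The bound $\rho\le1$, the limit of $\rho$ and the monotonicity of $\rho/Y^n$ pass to convex combinations. Hence $Yq$ is increasing, $q\ge1$ for $|y|\ge6$, and
\begin{equation}\label{bulk}
n(q-1)\to\tfrac12(y^2-1),\qquad M\to1\qquad\text{locally uniformly.}
\end{equation}
Let $p,\bar p,\tilde p$ be the densities of Lemma \ref{A2} for $\lambda_s$. Then $I=\frac n{\sqrt N}\int Mp'dy$, and taking Fourier transforms shows that $\partial_sp=-\eta\bar p'$ and $\partial_s^2p=2\eta^2\tilde p''$. We claim that
\begin{equation}\label{tail}
\Big(1+\Big|\int_0^yq\Big|\Big)^2M\Big(|p'|+\frac{(\bar p'')^2}{|p'|}\Big)\le Ce^{-|y|}\qquad\text{for }|y|\ge6 .
\end{equation}
For $y\ge6$ we have $M\le2$ and $\int_0^yq=y-N^{-1/2}\log M$. So the product of the first two factors is at most $Cy^2$, and Lemma \ref{A2} (ii) gives the claim.

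For $y\le-6$ put $v:=\sqrt N\log(N/Y)\ge|y|$. Monotonicity and \eqref{bulk} at $y=-6$ give $Yq\le n-5\sqrt N$. Thus $|\int_0^yq|\le C+v$. By Lemma \ref{A1}, $Y\partial_Y\log(Mp)\ge n-Yq\ge5\sqrt N$, so $Mp\le Ce^{-5v}$. Now Lemma \ref{A2} (iii) bounds the left side of \eqref{tail} by $Cv^2e^{-2v}$, and the claim follows.

For a function $\psi$ let $F_\psi(y):=\int_{-\sqrt N}^yM\psi'$ if $y<0$, and $F_\psi(y):=-\int_y^\infty M\psi'$ if $y>0$. Put $F:=F_p$ and $\bar F:=F_{\bar p'}$. By \eqref{bulk} and \eqref{tail}, $F\to\phi$ and $\bar F\to\phi'$ uniformly on bounded sets, and $F>0$ wherever $M>0$. For $y\ge6$ the Cauchy--Schwarz inequality gives $\bar F^2/F\le\int_y^\infty M(\bar p'')^2/|p'|$, and similarly for $y\le-6$. By Fubini's theorem and \eqref{tail}, $\int_{|y|>L}q\bar F^2/F\le Ce^{-L}$ for $L\ge6$. Therefore
\begin{equation}\label{fisher}
\int\frac{q\bar F^2}F\,dy\to\int y^2\phi\,dy=1 .
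\end{equation}

\smallskip\noindent
{\bf Step 2: $I''\ge\eta^2/2$ on $(0,1)$.}
Let $\xi:=(\rho_1-\rho_0)/\rho_s$ and $H(y):=\int_0^yq\xi$. Then $|\xi|\le1/\min\{s,1-s\}$ and
\[
\partial_sM=\frac{\sqrt N}nHM,\qquad\partial_sH=-N'\int_0^yq\xi^2 .
\]
For fixed $N$, as $Y\to0$ we have $M=O(Y^{5\sqrt N-n})$, $\int_0^yq=O(|\log Y|)$ and $\partial_s^jp'=O(Y^{n-1})$. Away from $Y=0$, the function $M(1+|\int_0^yq|)^2$ is bounded with bounded support. So $I$ is continuous on $[0,1]$ and may be differentiated twice under the integral on $(0,1)$. Put $X^2:=\int q\xi^2F$ with $X\ge0$. Using Fubini's theorem in the first and third terms and integrating by parts in the last, we find
\begin{equation}\label{second}
I''(s)=N'X^2+\frac{\sqrt N}n\int H^2Mp'+2\eta\int q\xi\bar F+2\eta^2\int n(q-1)M\tilde p''.
\end{equation}
By \eqref{fisher}, the third term is at least $-2(1+o(1))\eta X$. The last integrand is non-negative for $|y|\ge6$. By \eqref{bulk}, its integral is therefore at least $\int\frac12(y^2-1)\phi''-o(1)=1-o(1)$.

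For the second term we first show that
\begin{equation}\label{hardy}
qF\le CM|p'|\qquad\text{for }y\ge6 .
\end{equation}
In this range $M$ and $|p'|$ are non-increasing and $p\le|p'|$. If $q(y)\le2$, it suffices to note that $F\le Mp$. If $q(y)>2$, the monotonicity of $Yq$ gives $q-1\ge q(y)/4$ on $[y,y+1]$. Hence $M(x)\le M(y)e^{-q(y)\min\{x-y,1\}}$ for $x\ge y$, and $F\le M|p'|/q+Me^{-q}p$ at $y$. This proves \eqref{hardy}.

The integral $S:=\int_6^\infty H^2M|p'|$ is finite by \eqref{tail}, and $H^2\le CX^2$ for $|y|\le6$. By \eqref{hardy},
\[
S=H(6)^2F(6)+2\int_6^\infty q\xi HF\le CX^2+CX\sqrt S,
\]
so $S\le CX^2$. Since $p'\ge0$ for $y\le-6$, the second term in \eqref{second} is at least $-CX^2/\sqrt N$. Altogether,
\[
I''(s)\ge(1-o(1))X^2-2(1+o(1))\eta X+2(1-o(1))\eta^2\ge\eta^2/2 .
\]
As $I(0)=I(1)=0$, we conclude that
\begin{equation}\label{upper}
I(s)\le-\tfrac14\eta^2s(1-s).
\end{equation}

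\smallskip\noindent
{\bf Step 3: The slope of $I$ at $0$.}
We return to the variable $Y$. Put $d:=1-(g\kappa)^n>0$ and $Z:=\int M_0\gamma_N$; by Step 1, $Z\to1$. Let $u_s$ be the radially non-increasing function with $|\{u_s^{N'}>gY\}|=e^{-Y}M_s(Y)$. It belongs to $W^{1,N}(\RN)$, and the formula in Lemma \ref{level} (iv) gives $\|\nabla u_s\|_N^N=1-sd$. The Gagliardo--Nirenberg inequality for $u_s$ reads $\int M_s\gamma_N\le(1-sd)^{1/n}\int M_s\gamma_n$. Since $p_1'=\gamma_n-\gamma_N$, it implies
\[
n\int M_sp_1'\ge sd\int M_s\gamma_N .
\]
Next, $\partial_\lambda p_\lambda|_{\lambda=1}=(Y/N-1)\gamma_N$, $M_0\gamma_N=ZP$ and $\theta-1=2(V-1)/N$. Integrating by parts and using \eqref{ids}, we get for fixed $N$
\[
\lim_{s\to0}\frac ns\int M_s(p_{\lambda_s}'-p_1')=n\e Z\int(q_0-1)\Big(\frac YN-1\Big)P=-\frac{Zn(\theta-1)\e}2 .
\]
Together with \eqref{upper}, these two facts give
\begin{equation}\label{final}
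Z\big(d-\tfrac12n(\theta-1)\e\big)\le-\tfrac14\eta^2 .
\end{equation}

On the other hand, $\zeta:=1-L_\theta(\lambda)/L_1(\lambda)$ is the mean of $1-x^{1-\theta}$ over $[1,\lambda]$ with respect to $x^{-2}dx$. On this interval $0\le\log x\le\e$, and the mean of $\log x$ is $1-\e^{-1}\log(1+\e)\ge\e/2-\e^2/3$. Hence
\[
(\theta-1)(\e/2-\e^2)\le\zeta\le(\theta-1)\e .
\]
By \eqref{gk}, $d\ge1-(1-\zeta)^n\ge n\zeta-n^2\zeta^2$. Proposition \ref{small} gives $n(\theta-1)=o(1/N)$, so $d\ge\frac12n(\theta-1)\e-o(\eta^2)$. This contradicts \eqref{final}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main2}]
For large $N$, Proposition \ref{exact} and \eqref{bstar} give $b_*\le b_Q$. So $b_*=b_Q$ by Proposition \ref{key}. Proposition \ref{exact} also says that the ratio \eqref{ratio} is everywhere greater than $1$ for $b=b_*$. By Lemma \ref{scalar}, $D_{N,\alpha}(N',b_*)$ is then attained exactly for the admissible $\alpha>\alpha_*$. The asymptotic formula is Proposition \ref{small}.
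\end{proof}

\appendix
\section{Estimates for the densities $p_\lambda$}\label{app}

\begin{lem}\label{A1}
For $\lambda\ge1$, $p_\lambda$ is a log-concave probability density with mean $n+\lambda$ and maximum point $Y_0$. The function $e^YY^{-n}p_\lambda$ is non-decreasing, and
\[
-(\log p_\lambda)''\le n/Y^2,\qquad-p_\lambda'/p_\lambda\le1/\lambda,\qquad n\le Y_0\le2(n+\lambda).
\]
\end{lem}

\begin{proof}
Convolution preserves log-concavity and adds means. The function $e^YY^{-n}p_\lambda$ is a multiple of $\int_0^1(1-v)^{n-1}e^{(1-1/\lambda)vY}dv$, so it is non-decreasing and log-convex. This gives the first inequality and $Y_0\ge n$. The second inequality follows from $\lambda p_\lambda'=\gamma_n-p_\lambda$. Since $p_\lambda$ increases on $(0,Y_0)$, its mean is at least $Y_0/2$.
\end{proof}

\begin{lem}\label{A2}
Let $N\to\infty$, $\lambda\ge1$ and $\delta:=\lambda/\sqrt N\to0$. Put $p(y):=\sqrt Np_\lambda(N+\sqrt Ny)$, $\bar p:=p*E_\delta$ and $\tilde p:=\bar p*E_\delta$, all densities being extended by zero. These three functions converge to $\phi$ uniformly, together with their first three derivatives. For large $N$:

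\smallskip\noindent
\emph{(i)} $p''$, $\bar p''$ and $\tilde p''$ are non-negative for $|y|\ge6$.

\smallskip\noindent
\emph{(ii)} For $y\ge6$ we have $5\le-p'/p\le Cy$, $p\le Ce^{-5y}$ and $\bar p''\le Cy^4p$.

\smallskip\noindent
\emph{(iii)} For $-\sqrt N<y\le-6$ and $v:=\sqrt N\log(N/Y)$ we have $5\le p'/p\le e^v$ and $\bar p''\le e^vp'$.
\end{lem}

\begin{proof}
The characteristic functions tend to $e^{-\tau^2/2}$, and for large $N$ they are bounded by $(1+\tau^2/N)^{-n/2}\le C(1+\tau^2)^{-3}$. Fourier inversion gives the convergence.

For $j\le3$, the function $\gamma_n^{(j)}$ is $Y^{n-1-j}e^{-Y}$ times a polynomial of degree $j$. By Rolle's theorem, convolution with an exponential density does not increase the number of sign changes (see \cite{K}). So the $j$-th derivatives of $p,\bar p,\tilde p$ change sign only near the $j$ zeros of $\phi^{(j)}$, which lie in $(-2,2)$. This proves (i), and shows that $p''$ is non-decreasing for $y\le-6$. The bound $|p'|/p\ge5$ follows from log-concavity and the convergence at $y=\pm6$, and it implies $p\le Ce^{-5y}$.

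For $y\le-6$, Lemma \ref{A1} gives $p'/p\le p'(0)/p(0)+\sqrt N(e^{v/\sqrt N}-1)\le e^v$. Also $\bar p''=p''*E_\delta\le p''\le(p')^2/p$. This proves (iii).

Let $y\ge6$ and $r:=-p'(y)/p(y)$. By Lemma \ref{A1}, $r\le y+1$. Log-concavity of $p$ shows that $\bar p/p$ is non-decreasing, so $0\le-\bar p'/\bar p\le r$ at $y$. As $\bar p$ is log-concave, $\bar p''\le r^2\bar p$. It remains to show that $\bar p\le Cy^2p$. If $\delta r\le\frac12$, then $p(y-x)\le e^{rx}p(y)$ gives $\bar p\le2p$. Otherwise $1/\delta\le2(y+1)$. The function $e^{x/\delta}p(x)$ is non-decreasing by Lemma \ref{A1}, and $\sup p\le2p(0)$. Hence
\[
\bar p(y)=\frac1\delta\int_{-\infty}^ye^{(x-y)/\delta}p(x)\,dx\le\frac y\delta\,p(y)+2e^{-y/\delta}p(0)\le Cy^2p(y). \qedhere
\]
\end{proof}

\end{document}
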